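\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Princ}{Princ}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cf}{cf}
\newcommand{\es}{\varnothing}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Rep}{\mathrm{Rep}}
\renewcommand{\abstractname}{Summary}

\begin{document}
\title[Compact and principal congruences of lattices]
{Compact and principal congruences of lattices
cannot be characterized in infinitary logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a tree of uncountable regular height we build a distributive
semilattice and a directed order. The first is the semilattice of
compact congruences of some lattice, and the second is the order of
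principal congruences of some lattice, exactly when the tree has a
cofinal branch. It follows that neither class can be defined by an
infinitary sentence, or by forbidding a configuration that such a
sentence describes. Consistently, membership in either class can be
changed by ccc forcing. For a proper class of cardinals, the
representable semilattices of that size form a complete analytic set.
Under $V=L$, and under the Proper Forcing Axiom, this happens already
at $\aleph_2$, the least possible size.
\end{abstract}
\maketitle

\section{Background}

The compact congruences of a lattice $L$ form a distributive
join-semilattice with zero, $\Conc L$, whose ideal lattice is $\Con L$.
The semilattices isomorphic to some $\Conc L$ are called
\emph{representable}. The congruence lattice characterization problem
asks which semilattices these are.

Distributivity is sufficient for lattices with zero
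(E.\,T. Schmidt 1981 \cite{Sc}) and for semilattices with at most
$\aleph_1$ elements (A.\,P. Huhn 1989 \cite{Hu}).
F.~Wehrung 2007 \cite{W1} proved that it is not sufficient in general.
P.~R\r{u}\v{z}i\v{c}ka 2008 \cite{Ru} reduced the size of the
counterexample to $\aleph_2$; see also M.~Plo\v{s}\v{c}ica 2008
\cite{P2}. These results leave open whether distributivity together
with some further conditions gives a characterization.

For several related classes, among them the semilattices of finitely
generated ideals of rings and of finitely generated submodules of
modules, F.~Wehrung 2021 and 2023 \cite{W2,W3} proved that there is no
infinitary characterization. As far as we know, there is no earlier
result of this kind for congruences of arbitrary lattices.

\section{Principal congruences}

The principal congruences of $L$ form a directed order with zero,
$\Princ L$. By G.~Gr\"atzer 2013 \cite{G1}, every bounded order is of
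this form. G.~Cz\'edli 2016 \cite{Cz} extended this to orders with zero
that have a cofinal chain. Problem~1 of Gr\"atzer's lecture \cite{G2}
asks whether all directed orders with zero occur. We shall see that
they do not, and that no infinitary condition repairs the statement.

\section{Theorem 1}

Let $\kappa$ be an uncountable regular cardinal. A \emph{tree of height
$\kappa$} consists of nonempty \emph{levels} $T_\alpha$,
$\alpha<\kappa$, regarded as disjoint, and restriction maps
$T_\beta\to T_\alpha$, $t\mapsto t|\alpha$, for $\alpha\le\beta$, which
form an inverse system. We require that distinct nodes on a limit level
have distinct restrictions to some lower level. The levels may have any
size. A \emph{branch} is a sequence of nodes $t_\alpha\in T_\alpha$,
$\alpha<\kappa$, with $t_\beta|\alpha=t_\alpha$ for $\alpha\le\beta$.

In Sections \ref{S:S} and \ref{S:P} we construct a bounded distributive
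join-semilattice $S(T)$, with at most $|T|+\kappa^+$ elements, and a
directed order with zero $P(T)$. Both are built level by level
(Section~\ref{S:segments}), with no reference to branches.

\begin{theorem}\label{T:main}
For a tree $T$ of height $\kappa$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ has a branch;
\item[(b)] $S(T)$ is representable;
\item[(c)] $S(T)\cong\Conc L=\Princ L$ for a complemented lattice $L$
in the variety generated by $\mathsf{M}_3$;
\item[(d)] $P(T)\cong\Princ K$ for some lattice $K$.
\end{enumerate}
\end{theorem}

The proof does not use the known nonrepresentable semilattices. It does
use the idea of Wehrung's Erosion Lemma and of his descent along chains
\cite{W1}. Constructing lattices from $\mathsf{M}_3$-valued functions on
a space follows M.~Plo\v{s}\v{c}ica 2003 \cite{P1}. The order $P(T)$ is
modeled on the condensates of P.~Gillibert and F.~Wehrung 2011
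\cite{GW}.

\section{Theorems 2, 3, and 4}

The language $\LL_{\infty\lambda}$ allows arbitrary conjunctions and
disjunctions, and strings of fewer than $\lambda$ quantifiers. In
$\LL_{\lambda\lambda}$, conjunctions and disjunctions also have fewer
than $\lambda$ terms. A class of structures is \emph{projective} in a
language if it consists of the structures that can be expanded, by new
sorts and relations, to a model of a given sentence of that language.

\begin{theorem}\label{T:logic}
Let $\lambda$ be any uncountable regular cardinal.
\begin{enumerate}
\item[(i)] There are two $\LL_{\infty\lambda}$-equivalent bounded
distributive join-semilattices of which exactly one is representable.
\item[(ii)] The class of nonrepresentable distributive
join-semilattices with zero is not projective in
$\LL_{\lambda\lambda}$.
\end{enumerate}
Both statements also hold for directed orders with zero and the
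property of being isomorphic to $\Princ K$ for a lattice $K$.
\end{theorem}

Part (i) excludes a characterization by a set of axioms. Part (ii)
excludes a characterization by a set of forbidden configurations, even
if these involve auxiliary structures.

\begin{theorem}\label{T:forcing}
Assume that there is a Suslin tree. Then there is a nonrepresentable
bounded distributive join-semilattice of size $\aleph_2$ that becomes
representable in a ccc forcing extension with no new reals. There is
also a directed order with zero that is not of the form $\Princ K$ but
is of this form in that extension.
\end{theorem}

Now let $\lambda=2^{<\lambda}$ be an infinite cardinal and
$\kappa=\cf\lambda$. In the spaces $2^\lambda$ and $\lambda^\kappa$, a
basic open set prescribes a proper initial segment. In the space of
binary relations on $\lambda$, it prescribes the restriction to some
$\gamma<\lambda$. A subset of $2^\lambda$ is \emph{analytic} if it is
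the projection of a closed subset of $2^\lambda\times\lambda^\kappa$.
Let $\Rep_\lambda$ be the set of those orderings of $\lambda$ that are
representable semilattices.

\begin{theorem}\label{T:complete}
Let $\lambda=2^{<\lambda}\ge\aleph_2$ have uncountable cofinality.
Assume one of the following:
\begin{enumerate}
\item[(a)] $\lambda$ is singular, for instance,
$\lambda=\beth_{\omega_1}$;
\item[(b)] $\lambda$ is weakly compact;
\item[(c)] the Proper Forcing Axiom holds;
\item[(d)] $V=L$.
\end{enumerate}
Then every analytic subset of $2^\lambda$ is the inverse image of
$\Rep_\lambda$ under a continuous map.
\end{theorem}

So representability is as complicated as its definition, ``there exists
a lattice such that \dots'', permits. Case (a) needs no axiom beyond
ZFC. In cases (c) and (d) we may take $\lambda=\aleph_2$. By Huhn's
theorem, representability is a first-order property at all smaller
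sizes.

\section{Problems}

We leave two questions open.

\begin{problem}
Does $2^{\aleph_1}=\aleph_2$ alone imply the conclusion of
Theorem~\ref{T:complete} for $\lambda=\aleph_2$?
\end{problem}

\begin{problem}
Does Theorem~\ref{T:complete} hold for orders of principal congruences?
Our order $P(T)$ is too large for this purpose.
\end{problem}

\section{Proof: The Space $X$}\label{S:X}

Fix a tree $T$ of height $\kappa$ and an infinite cardinal $\mu$. A
\emph{color} is a point of the Cantor space $2^\omega$. Add to
$2^\omega$ an isolated point $*$, meaning ``uncolored''. Let $Z$ be the
set of maps $p\colon T\to2^\omega\cup\{*\}$ such that
\begin{enumerate}
\item[(Z1)] on each level, either all nodes are colored or none is;
\item[(Z2)] if $p(t|\alpha)\ne *$, then $p(t)=p(t|\alpha)$.
\end{enumerate}
These conditions are closed in the product topology, so $Z$ is a
Boolean space. Let $\es\in Z$ be the constant map $*$, and put
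$O=Z-\{\es\}$. For $p\in O$, let $\hgt p$ be the least colored level.
The points of height $\alpha$ correspond to the arbitrary maps
$T_\alpha\to2^\omega$. The sets
\[
   V_\alpha=\{p\in O\mid \hgt p\le\alpha\}
\]
are clopen in $Z$, and the sets $Z-V_\alpha$ form a neighborhood base
at $\es$.

Let $\hgt p=\beta>0$. For $\gamma<\beta$ and $F\subseteq T_\beta$, put
\[
   N(p,\gamma,F)=\{r\in O\mid \gamma<\hgt r\le\beta
   \text{ and } r(t)=p(t)\text{ for all }t\in F\}.
\]
This set shrinks as $\gamma$ and $F$ grow. Moreover,
\begin{equation}\label{E:nbhd}
\text{every neighborhood of $p$ includes some $N(p,\gamma,F)$ with $F$
finite.}
\end{equation}
Indeed, a basic neighborhood involves finitely many nodes. Let $\gamma$
bound the levels of those below level $\beta$, and let $F$ consist of
the restrictions to $\beta$ of the others.

Let $J=\omega\times\mu$ be discrete, with one-point compactification
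$J^+=J\cup\{\infty\}$. For $j=(m,\delta)\in J$ and
$\varepsilon\in\{0,1\}$, let $A_j^\varepsilon$ be the set of $p\in O$
all of whose colors have $m$th digit $\varepsilon$. The sets $A_j^0$
and $A_j^1$ are disjoint and closed in $O$.

Define $X=Z\times J^+$. We partition $X$ into the point
$c=(\es,\infty)$ and the sets
\begin{align*}
   Y&=(O\times\{\infty\})\cup
      \bigcup_{j\in J}(A_j^0\cup A_j^1\cup\{\es\})\times\{j\},\\
   Y'&=\bigcup_{j\in J}\bigl(O-(A_j^0\cup A_j^1)\bigr)\times\{j\}.
\end{align*}
The set $Y'$ is open. The open sets $U_\infty=O\times J^+$ and
$U_j=Z\times\{j\}$, $j\in J$, cover $X-\{c\}$. We write ``near $x$''
for ``on some neighborhood of $x$''.

\section{Proof: The Semilattice $S$}\label{S:S}

Let $B=\{0,a,b,1\}$ be the four-element Boolean lattice, and let
$e\mapsto\bar e$ be the automorphism that interchanges $a$ and $b$. Put
$B_x=B$ for $x\in Y$, and $B_x=\{0,1\}$ otherwise. For $e\in B$ and
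$j\in J^+$, define a map $e^j\colon U_j\to B$ as follows:
\begin{itemize}
\item if $x\in Y'$, then $e^j(x)=0$ for $e=0$, and $e^j(x)=1$ for
$e\ne0$;
\item if $j\in J$ and $x\in A_j^1\times\{j\}$, then $e^j(x)=\bar e$;
\item in all other cases, $e^j(x)=e$.
\end{itemize}
Here is the picture for $e=a$ and $j\in J$:
\[
\begin{array}{c|ccccc}
 & O\times\{\infty\} & A_j^0\times\{j\} & A_j^1\times\{j\}
 & Y'\cap U_j & (\es,j)\\ \hline
a^\infty & a & a & a & 1 & \\
a^j      &   & a & b & 1 & a
\end{array}
\]

Let $S=S(T,\mu)$ be the set of maps $s\colon X\to B$ such that
\begin{enumerate}
\item[(S1)] near $c$, the map $s$ is the constant $0$ or the constant
$1$;
\item[(S2)] if $j\in J^+$ and $x\in U_j$, then $s$ agrees near $x$ with
some $e^j$.
\end{enumerate}
We put $S(T)=S(T,\kappa^+)$.

For a given $x$, it is enough to verify (S2) for one $j$ with
$x\in U_j$. This is because $e^j=e^\infty$ on $(O-A_j^1)\times\{j\}$
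and $e^j=\bar e^{\,\infty}$ on $(O-A_j^0)\times\{j\}$, and these two
open sets cover $U_j\cap U_\infty$.

The definition is local, so we can \emph{patch}: a map that agrees with
a member of $S$ on each block of a finite clopen partition of $X$
belongs to $S$.

Call $j\in J$ \emph{ordinary} for $s\in S$ if, for all $p\in O$,
\[
   s(p,j)=0\iff s(p,\infty)=0,
\]
and $s(p,j)=s(p,\infty)$ for all $p\in A_j^0\cup A_j^1$.

\begin{lemma}\label{L:S}\hfill
\begin{enumerate}
\item[(i)] The values at $x$ of the members of $S$ form the set $B_x$.
Two members of $S$ that agree at $x$ agree near $x$.
\item[(ii)] With pointwise joins, $S$ is a bounded distributive
join-semilattice, and $\mu\le|S|\le|T|+\mu$.
\item[(iii)] For $s\in S$, the map $p\mapsto s(p,\infty)$ is locally
constant on $O$, and all but finitely many $j\in J$ are ordinary for
$s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The constants $0$ and $1$ are in $S$. So is the map that equals
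$e^j$ on a clopen set $U\subseteq U_j$ of $X$ and vanishes off $U$.
This proves the first statement. If $x\in Y$, then $e^j(x)$ determines
$e$. If $x\notin Y$, then each member of $S$ is constant near $x$. This
proves the second.

(ii) Since $e^j\vee f^j=(e\vee f)^j$ for $e,f\in B$, the set $S$ is
closed under joins. Let $s\le s_0\vee s_1$ and $x\in X$. As $B_x$ is
distributive, (i) gives $s_0',s_1'\in S$ for which the equations
\[
   s=s_0'\vee s_1',\qquad s_0'\vee s_0=s_0,\qquad s_1'\vee s_1=s_1
\]
hold at $x$, and hence near $x$. By compactness and patching, they have
a solution on all of $X$. So $S$ is distributive.

The characteristic functions of the sets $U_j$, $j\in J$, lie in $S$.
The space $X$ has at most $|T|+\mu$ clopen sets, and a member of $S$ is
given by a finite clopen partition with a constant or a map $e^j$ on
each block. The bounds on $|S|$ follow.

(iii) The first statement is immediate from (S2). For the second, cover
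$Z\times\{\infty\}$ by finitely many open rectangles meeting it, on
each of which $s$ is $0$, $1$, or some $e^\infty$. Every $j\in J$ that
lies in all their second factors is ordinary.
\end{proof}

We single out some elements of $S$. Let $G$ be the disjoint union of
$\kappa$ and $J$. For $\alpha<\kappa$, let $a_\alpha$ be $a^\infty$ on
$V_\alpha\times J^+$ and $1$ elsewhere. For $j\in J$, let $a_j$ be
$a^j$ on $U_j$ and $1$ elsewhere. Define $b_\alpha$ and $b_j$ in the
same way. Then
\[
   a_g\vee b_g=1\qquad\text{for all }g\in G.
\]

\section{Proof: The Lattice $L$}\label{S:L}

In this section, $T$ has a branch $(t_\alpha)$. For $p\in O$, the color
$p(t_\alpha)$ is the same for all $\alpha\ge\hgt p$. For
$j=(m,\delta)$, let $\chi_j(p)$ be its $m$th digit. The map $\chi_j$ is
locally constant on $O$, and it equals $\varepsilon$ on
$A_j^\varepsilon$.

Let $H$ be a nonzero vector space over the two-element field. Let $M$
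be the lattice of finite-dimensional subspaces of $H\times H$, and let
$u\mapsto\bar u$ be the automorphism that interchanges the two factors.
With $H_0,H_1$ ranging over the finite-dimensional subspaces of $H$,
put
\[
   M_c=\{H_0\times H_0\},\qquad
   M_x=\{H_0\times H_1\}\ \ (x\in Y),\qquad
   M_x=M\ \ (x\in Y').
\]
Define a surjective join-homomorphism $\pi_x\colon M_x\to B_x$. For
$x\notin Y$, it sends $0$ to $0$ and all other elements to $1$. For
$x\in Y$, it sends $H_0\times H_1$ to $0$, $a$, $b$, or $1$, according
as neither factor, only $H_0$, only $H_1$, or both factors are nonzero.

The finite-dimensional subspaces of a nonzero vector space form a
simple, sectionally complemented lattice. So $M_x$ is sectionally
complemented, and
\begin{equation}\label{E:stalk}
   \con(0,u)\le\con(0,v)\text{ in }M_x\iff\pi_x(u)\le\pi_x(v).
\end{equation}

For $u\in M$ and $j\in J^+$, define $u^{[j]}\colon U_j\to M$ as
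follows. Its value at $(p,j)$ is $\bar u$ if $j\in J$, $p\in O$, and
$\chi_j(p)=1$. All its other values are $u$.

Let $L$ be the set of $f\in\prod_{x\in X}M_x$ that are constant near
$c$ and that agree with some $u^{[j]}$ near $x$ whenever $x\in U_j$.
Since $\chi_j$ is locally constant, it is again enough to verify this
for one $j$ at each $x$. The set $L$ is a sublattice of the product,
and it is closed under patching. Put $\pi(f)(x)=\pi_x(f(x))$.

\begin{lemma}\label{L:L}
The lattice $L$ is sectionally complemented, $\pi$ is a zero-preserving
join-homomorphism of $L$ onto $S$, and
\begin{equation}\label{E:L}
   \con(0,f)\le\con(0,f')\iff\pi(f)\le\pi(f').
\end{equation}
Consequently, $\Conc L=\Princ L\cong S$.
\end{lemma}

\begin{proof}
Let $x\in X$, and let $U$ be a clopen neighborhood of $x$. For
$u\in M_x$, we define a map $\iota(u)$ that vanishes off $U$.
\begin{itemize}
\item If $x=c$, let $\iota(u)=u$ on $U$.
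\item If $x\in U_\infty$, take $U\subseteq U_\infty$, and also
$U\subseteq Y'$ if $x\in Y'$. Let $\iota(u)=u$ on $U$.
\item If $x=(\es,j)$ with $j\in J$, take $U\subseteq U_j$. Let
$\iota(u)=u^{[j]}$ on $U$.
\end{itemize}
In each case, $\iota$ is a zero-preserving lattice embedding of $M_x$
into $L$ with $\iota(u)(x)=u$, and every $f\in L$ agrees near $x$ with
$\iota(f(x))$.

Let $e=\pi_x(u)$. In the three cases, $\pi(\iota(u))$ agrees on $U$
with the constant $e$, with $e^\infty$, and with $e^j$, respectively.
In the third case we use that $\chi_j=\varepsilon$ on
$A_j^\varepsilon$. Hence $\pi$ maps $L$ into $S$, and clearly it
preserves zero and joins. It is onto by Lemma~\ref{L:S}(i), compactness,
and patching.

Let $f\le f'$. If $u$ is a complement of $f(x)$ in the interval
$[0,f'(x)]$ of $M_x$, then $\iota(u)$ is a complement of $f$ in
$[0,f']$ near $x$. By patching, $L$ is sectionally complemented.

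The forward implication in \eqref{E:L} follows from \eqref{E:stalk} by
evaluation at each $x$. Conversely, let $\pi(f)\le\pi(f')$. Given $x$,
take $U$ so small that $f$ and $f'$ agree on $U$ with $\iota(f(x))$ and
$\iota(f'(x))$. Then $\iota(f'(x))\le f'$, so by \eqref{E:stalk} the
congruence $\con(0,f')$ collapses $\iota(f(x))$ to $0$. By compactness,
$f$ is a finite join of such elements. This proves \eqref{E:L}.

Finally, every compact congruence of a sectionally complemented lattice
has the form $\con(0,f)$.
\end{proof}

\section{Proof: Evasive Trees}

For $F\subseteq T_\beta$, write $F|\alpha=\{t|\alpha\mid t\in F\}$. Let
$\theta$ be $\aleph_0$ or $\aleph_1$. We call $T$
\emph{$\theta$-evasive} if there is a stationary set $E\subseteq\kappa$
of ordinals of cofinality at least $\theta$ with the following
property:
\begin{quote}
If $E'\subseteq E$ is stationary and $F_\alpha\subseteq T_\alpha$ has
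fewer than $\theta$ elements for each $\alpha\in E'$, then there are
$\alpha<\beta$ in $E'$ such that $F_\alpha$ and $F_\beta|\alpha$ are
disjoint.
\end{quote}

The next proof is the ultrafilter argument of J.~Baumgartner,
J.~Malitz, and W.~Reinhardt 1970 \cite{BMR}.

\begin{lemma}\label{L:evasive}
A tree with no branch is $\aleph_0$-evasive.
\end{lemma}

\begin{proof}
Let $E$ be the set of limit ordinals, and suppose that the property
fails for $E'$ and $(F_\alpha)$. Passing to an unbounded subset of
$E'$, we can write $F_\alpha=\{t_\alpha^1,\dots,t_\alpha^n\}$ with $n$
fixed. Take an ultrafilter on this subset that contains its final
segments. For each $\alpha$, there is a pair $(k,l)$ with
$t_\alpha^k=t_\beta^l|\alpha$ for almost all $\beta$. One pair $(k,l)$
serves for unboundedly many $\alpha$. Any two of these,
$\alpha<\alpha'$, have a common $\beta$, and so
$t_{\alpha'}^k|\alpha=t_\alpha^k$. These nodes determine a branch.
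\end{proof}

\section{Proof: The Descent}

Let $I$ be a lattice with bounds $o$ and $i$. A \emph{distance} on $I$
is a map $d\colon I^2\to S$ such that
\begin{enumerate}
\item[(D1)] for each $s\in S$, the relation $d(u,v)\le s$ is a
congruence of $I$;
\item[(D2)] $d(o,i)=1$;
\item[(D3)] for each $g\in G$, there is a chain
$o=z_0\le\dots\le z_l=i$ such that each $d(z_{k-1},z_k)$ is below $a_g$
or below $b_g$.
\end{enumerate}
Write $d_x(u,v)$ for the value of $d(u,v)$ at $x\in X$. For $e\in B$,
the relation $d_x(u,v)\le e$ is a directed union of congruences from
(D1), so it is a congruence. We use this without further mention.

\begin{lemma}\label{L:descent}
Assume that $T$ is $\aleph_0$-evasive and $\mu>\kappa$, or that $T$ is
$\aleph_1$-evasive. Then no bounded lattice has a distance with values
in $S(T,\mu)$.
\end{lemma}

\begin{proof}
Let $\theta$ and $E$ witness the assumption, and suppose that $d$ is a
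distance on $I$. Put $e_k=a$ for even $k$ and $e_k=b$ for odd $k$. An
\emph{$n$-chain at $p\in O$} is a sequence $o=u_0\le\dots\le u_n=i$
with
\[
   d_{(p,\infty)}(u_{k-1},u_k)\le e_k\qquad\text{for }1\le k\le n.
\]
For $n\ge1$, let $E_n$ be the set of $\alpha\in E$ with this property:
for every binary word $w$ of length $n$, there is an $n$-chain at some
point of height $\alpha$ all of whose colors begin with $w$.

By (D2), $E_1$ is empty. Let $\alpha\in E$, and apply (D3) with
$g=\alpha$. After repeating some terms, we get a sequence that is an
$n$-chain at every point of $V_\alpha$, for some $n$. Hence
$E=\bigcup_nE_n$, and some $E_n$ is stationary. Take the least such
$n$; then $n\ge2$. We obtain a contradiction by proving that $E_{n-1}$
is stationary.

Put $e=e_n$. For $\alpha\in E_n$ and a word $w$ of length $n$, fix a
point $p_{\alpha,w}$ and an $n$-chain at it, as in the definition of
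$E_n$. Let $x_{\alpha,w}$ be the term of index $n-1$ of this chain, so
that
\begin{equation}\label{E:last}
   d_{(p_{\alpha,w},\infty)}(x_{\alpha,w},i)\le e.
\end{equation}

\emph{Step 1. Choosing the indices $j$.}
For $\alpha,\beta\in E_n$, say that $j\in J$ \emph{suits}
$(\alpha,\beta)$ if it is ordinary for all the elements
\[
   d(x_{\alpha,w},i),\qquad d(x_{\beta,w'},i),\qquad
   d(x_{\alpha,w}\vee x_{\beta,w'},i),
\]
where $w$ and $w'$ range over the words of length $n$. By
Lemma~\ref{L:S}(iii), only finitely many $j$ fail to suit a given pair.
So there is a set $D\subseteq\{n-1\}\times\mu$ with $|D|<\theta$ such
that every pair is suited by a member of $D$. Indeed, if
$\theta=\aleph_0$, then $\mu>\kappa$ and a single $j$ suits all pairs.
If $\theta=\aleph_1$, any countably infinite $D$ will do.

Digits are numbered from $0$. So if $w$ ends in $\varepsilon$, then
$p_{\alpha,w}\in A_j^\varepsilon$ for all $j\in D$.

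For $j\in D$, fix a chain $(z_k^j)$ as in (D3) with $g=j$. Say that a
step $k$ has \emph{type $0$} if $d(z_{k-1}^j,z_k^j)\le\bar e^{\,j}$ on
$U_j$. Otherwise it has \emph{type $1$}, and then
$d(z_{k-1}^j,z_k^j)\le e^j$ on $U_j$. By the definition of $e^j$ and
$\bar e^{\,j}$,
\begin{equation}\label{E:type}
   d_{(p,j)}(z_{k-1}^j,z_k^j)\le\bar e
   \qquad\text{if $p\in A_j^\varepsilon$ and $k$ has type
   $\varepsilon$.}
\end{equation}

\emph{Step 2. Erosion.}
Let $\alpha\in E_n$, let $w$ end in $\varepsilon$, and let $j\in D$ be
ordinary for $d(x_{\alpha,w},i)$. We claim that
\begin{equation}\label{E:erosion}
   d_{(r,j)}(x_{\alpha,w}\vee z_{k-1}^j,\ x_{\alpha,w}\vee z_k^j)=0
   \qquad\text{for all $k$ of type $\varepsilon$}
\end{equation}
holds for $r=p_{\alpha,w}$. The left side is below $\bar e$ by
\eqref{E:type}. It is also below $d_{(r,j)}(x_{\alpha,w},i)$, because
both elements lie in $[x_{\alpha,w},i]$. Since $j$ is ordinary, this
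last value is below $e$ by \eqref{E:last}. As $e\wedge\bar e=0$, the
claim follows.

By Lemma~\ref{L:S}(i), \eqref{E:erosion} holds for all $r$ near
$p_{\alpha,w}$. By Lemma~\ref{L:S}(iii), the chain fixed at
$p_{\alpha,w}$ is an $n$-chain at all $r$ near $p_{\alpha,w}$. There
are fewer than $\theta$ pairs $(w,j)$, and $\cf\alpha\ge\theta$. So
\eqref{E:nbhd} gives $\gamma_\alpha<\alpha$ and
$F_\alpha\subseteq T_\alpha$, with $|F_\alpha|<\theta$, such that for
every $w$ and every $r\in N(p_{\alpha,w},\gamma_\alpha,F_\alpha)$:
\begin{enumerate}
\item[(A)] the chain fixed at $p_{\alpha,w}$ is an $n$-chain at $r$;
\item[(B)] \eqref{E:erosion} holds for each $j\in D$ that is ordinary
for $d(x_{\alpha,w},i)$.
\end{enumerate}
Since $\alpha$ is a limit ordinal of cofinality at least $\theta$, we
can increase $\gamma_\alpha<\alpha$ so that also
\begin{enumerate}
\item[(C)] distinct nodes of $F_\alpha$ have distinct restrictions to
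$\gamma_\alpha$.
\end{enumerate}

\emph{Step 3. Mixing two colorings.}
By Fodor's lemma, $\gamma_\alpha$ has a constant value $\gamma$ on a
stationary set $E'\subseteq E_n$. Let $E''$ be the set of
$\alpha\in E'$ for which there is $\beta>\alpha$ in $E'$ with
$F_\alpha$ disjoint from $F_\beta|\alpha$. Since $T$ is evasive,
$E'-E''$ is not stationary. So $E''$ is stationary, and it suffices to
prove that $E''\subseteq E_{n-1}$.

Let $\alpha\in E''$, with $\beta$ as above, and let $v$ be a word of
length $n-1$. Put $p=p_{\alpha,v0}$ and $q=p_{\beta,v1}$. Define a
point $r$ of height $\alpha$ by
\[
   r(t|\alpha)=q(t)\quad\text{for }t\in F_\beta,
\]
and let $r$ agree with $p$ on the rest of $T_\alpha$. This is well
defined by (C), because $\gamma_\beta=\gamma<\alpha$. All colors of $r$
begin with $v$. As $F_\alpha$ is disjoint from $F_\beta|\alpha$, we
have
\[
   r\in N(p,\gamma,F_\alpha)\cap N(q,\gamma,F_\beta).
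\]

\emph{Step 4. A shorter chain.}
Put $y=x_{\alpha,v0}\vee x_{\beta,v1}$, and let $j\in D$ suit
$(\alpha,\beta)$. Apply (B) to $p$ for the steps of type $0$, and to
$q$ for the steps of type $1$. We get
\[
   d_{(r,j)}(y\vee z_{k-1}^j,\ y\vee z_k^j)=0\qquad\text{for all }k.
\]
Hence $d_{(r,j)}(y,i)=0$. Since $j$ is ordinary for $d(y,i)$, also
$d_{(r,\infty)}(y,i)=0$.

By (A), the chains fixed at $p$ and at $q$ are both $n$-chains at $r$.
So is their termwise join $u_0\le\dots\le u_n$, and $u_{n-1}=y$.
Therefore, $u_0,\dots,u_{n-2},i$ is an $(n-1)$-chain at $r$. As $v$ was
arbitrary, $\alpha\in E_{n-1}$.
\end{proof}

\section{Proof: The Order $P$ and the Lattice $K$}\label{S:P}

A join in the order $\Princ K$ need not be a join in $\Con K$. We now
build an order that forces the joins $a_g\vee b_g$, in at least one
copy of $S$, to be joins of congruences.

Let $\Xi$ be a set of cardinality $|G|^+$. Let $\mathcal N$ be the set
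of pairs $\nu=(\varphi,\zeta)$, where $\varphi$ is a partial map from
$\Xi$ to $\{a,b\}\times G$ and $\zeta\in\Xi$. For $\xi\in\Xi$, let
$h_\nu(\xi)$ be $a_g$, $b_g$, or $0$, according as $\varphi(\xi)$ is
$(a,g)$, is $(b,g)$, or is undefined. For finite $F\subseteq\Xi$, put
$h_\nu(F)=\bigvee_{\xi\in F}h_\nu(\xi)$.

Let $P$ be the set of pairs $(F,\sigma)$, where $F\subseteq\Xi$ is
finite, $\sigma\colon\mathcal N\to S$, and $\sigma(\nu)=h_\nu(F)$ for
all but finitely many $\nu$. Ordered componentwise, $P$ is a
join-semilattice with zero, so it is a directed order with zero. For
$\mu=\kappa^+$, we denote it by $P(T)$.

\begin{lemma}\label{L:distance}
If $S\cong\Conc K$ or $P\cong\Princ K$ for a lattice $K$, then some
interval of $K$ has a distance.
\end{lemma}

\begin{proof}
Recall that if $o\le i$ are congruent modulo the join of two lattice
congruences, then there is a finite chain from $o$ to $i$ each of whose
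steps is collapsed by one of the two.

Let $S=\Conc K$. Every compact congruence is contained in a principal
one, so $1=\con(o,i)$ for some $o\le i$. Then $d(u,v)=\con(u,v)$ is a
distance on $[o,i]$.

Now let $P=\Princ K$, and fix $w\in K$. For $\xi\in\Xi$, some principal
congruence has first component $\{\xi\}$. Enlarging it, we find
$u_\xi\le w\le v_\xi$ with
\[
   \con(u_\xi,v_\xi)=(F_\xi,\sigma_\xi)\quad\text{and}\quad
   \xi\in F_\xi.
\]
In $\Con K$, we have
\begin{equation}\label{E:join}
   \con(u_\xi,v_\xi)\vee\con(u_\eta,v_\eta)
   =\con(u_\xi\wedge u_\eta,\ v_\xi\vee v_\eta).
\end{equation}
This join is principal, so it is also the join in $P$.

By the $\Delta$-system lemma, there is $\Xi'\subseteq\Xi$ of size
$|G|^+$ such that any two of the sets $F_\xi$, $\xi\in\Xi'$, have the
same intersection. Remove this finite intersection from $\Xi'$. Then
$F_\xi\cap\Xi'=\{\xi\}$ for $\xi\in\Xi'$. Let $\varphi$ be a bijection
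from a subset of $\Xi'$ onto $\{a,b\}\times G$. There are $|G|^+$
indices $\nu$ with first component $\varphi$, and each $\sigma_\xi$ has
only finitely many exceptional indices. So we can fix such a $\nu$ with
\begin{equation}\label{E:nu}
   \sigma_\xi(\nu)=h_\nu(F_\xi)=h_\nu(\xi)
   \qquad\text{for all $\xi$ in the domain of $\varphi$.}
\end{equation}

For $s\in S$, let $[s]\in P$ have empty first component, the value $s$
at $\nu$, and the value $0$ elsewhere. Write $[1]=\con(o,i)$ with
$o\le i$. For $u,v\in[o,i]$, we have $\con(u,v)\le[1]$, so we can
define $d$ by $\con(u,v)=[d(u,v)]$. Conditions (D1) and (D2) are clear.

For (D3), let $\varphi(\xi)=(a,g)$ and $\varphi(\eta)=(b,g)$. By
\eqref{E:nu}, the congruence \eqref{E:join} has the value
$a_g\vee b_g=1$ at $\nu$, so it collapses $o$ and $i$. Take a chain from
$o$ to $i$ whose steps are collapsed by $(F_\xi,\sigma_\xi)$ or by
$(F_\eta,\sigma_\eta)$. Evaluating at $\nu$, we get (D3).
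\end{proof}

\begin{lemma}\label{L:K}
If $T$ has a branch, then $P\cong\Princ K$ for a lattice $K$.
\end{lemma}

\begin{proof}
Construct $L$ from a vector space $H$ with basis $\Xi$. For
$\xi\in\Xi$, the lattice $L_\xi$ constructed from the line
$\langle\xi\rangle$ is a sublattice of $L$, and $\pi$ maps it onto $S$.
Choose $f_{\nu,\xi}\in L_\xi$ with $\pi(f_{\nu,\xi})=h_\nu(\xi)$. The
planes $\langle\xi\rangle\times\langle\xi\rangle$ are independent, so
\[
   f_\nu(F)=\bigvee_{\xi\in F}f_{\nu,\xi}
\]
defines a zero-preserving homomorphism from the lattice of finite
subsets of $\Xi$ into $L$.

Let $K$ be the lattice of pairs $(F,\tau)$, where $F\subseteq\Xi$ is
finite, $\tau\colon\mathcal N\to L$, and $\tau(\nu)=f_\nu(F)$ for all
but finitely many $\nu$. Sectional complements can be formed
componentwise, using $f_\nu(F'-F)$ at all but finitely many $\nu$. The
map $\Pi(F,\tau)=(F,\pi\circ\tau)$ takes $K$ onto $P$. So it suffices
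to prove, for $k=(F,\tau)$ and $k'=(F',\tau')$, that
\[
   \con(0,k)\le\con(0,k')\iff\Pi(k)\le\Pi(k').
\]

The forward implication follows from \eqref{E:L} by projecting to the
components. Conversely, let $\Pi(k)\le\Pi(k')$. Then $F\subseteq F'$,
so $\tau(\nu)\le\tau'(\nu)$ for all but finitely many $\nu$. Hence $k$
is the join of an element below $k'$ and of finitely many elements whose
only nonzero component is some $\tau(\nu)$. The elements supported by a
single $\nu$ form a copy of $L$. Applying \eqref{E:L} in these copies,
we see that $\con(0,k')$ collapses all the joinands to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (a). Apply Lemma~\ref{L:L} with $\dim H=1$. Then
$M\cong\mathsf{M}_3$, and $L$ is a sublattice of $M^X$ with a unit. So
(c) holds, and (c) implies (b). Lemma~\ref{L:K} gives (d). If (a)
fails, then (b) and (d) fail by Lemmas \ref{L:evasive},
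\ref{L:descent}, and~\ref{L:distance}.
\end{proof}

\section{Proof: The Semilattices $S_\alpha$}\label{S:segments}

For $\alpha<\kappa$, let $S_\alpha$ be the set of those $s\in S$ for
which
\[
   s(p,j)=e^j(p,j),\quad\text{where }e=s(\es,j),
\]
for all $p\in O-V_\alpha$ and $j\in J^+$. These sets form an increasing
chain of subsemilattices. Their union is $S$: for large $\alpha$, (S1)
gives the condition for $\infty$ and all but finitely many $j\in J$,
and (S2) at $(\es,j)$ gives it for the other $j$. Note that
$a_\alpha,b_\alpha\in S_\alpha$, and $a_j,b_j\in S_0$ for $j\in J$.

The constructions and proofs of Sections \ref{S:X}--\ref{S:L} apply
unchanged to the tree $T_{\le\alpha}$ formed by the levels up to
$\alpha$. Its space of colorings is $V_\alpha\cup\{\es\}$. Restriction
to $(V_\alpha\cup\{\es\})\times J^+$ is an isomorphism
\begin{equation}\label{E:segment}
   S_\alpha\cong S(T_{\le\alpha},\mu),
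\end{equation}
whose inverse is given by the formula defining $S_\alpha$. Hence, for
two trees $T$ and $T'$, an isomorphism
$T_{\le\alpha}\to T'_{\le\alpha}$ induces an isomorphism
$S_\alpha\to S'_\alpha$. It takes those $a_g,b_g$ that lie in its
domain by the note above to the corresponding $a'_g,b'_g$. If one tree
isomorphism extends another, then so does the induced isomorphism.

\section{Proof: Theorem 2}

Let $\rho=(2^\lambda)^+$ and $\kappa=\rho^+$. For $\alpha<\kappa$, let
$R_\alpha$ be the set of injections $\alpha\to\rho\times\rho$ whose
range lies in $\gamma\times\rho$ for some $\gamma<\rho$. These levels
form a tree $R$ with no branch. Every node extends to every higher
level, and the union of a chain of fewer than $\rho$ nodes is a node.

We use a parity device familiar from model theory. View the finite
subsets of $R_\alpha$ as a vector space over the two-element field, and
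extend the restriction maps linearly. The subsets of even size form a
tree $T$, and those of odd size form a tree $T'$. The condition on
limit levels is inherited from $R$. The zero vectors form a branch of
$T$. A branch of $T'$ would give nonempty finite sets
$F_\alpha\subseteq R_\alpha$ with
$F_\alpha\subseteq\{t|\alpha\mid t\in F_\beta\}$ for all
$\alpha<\beta$, contrary to Lemma~\ref{L:evasive} for $R$.

Put $S=S(T)$, $S'=S(T')$, $P=P(T)$, and $P'=P(T')$. By
Theorem~\ref{T:main}, $S$ is representable and $S'$ is not. Likewise,
$P$ has the form $\Princ K$ and $P'$ does not.

(i) For $r\in R_\alpha$, adding $r|\gamma$ on each level
$\gamma\le\alpha$ is an isomorphism $T_{\le\alpha}\to T'_{\le\alpha}$.
It induces an isomorphism $\Phi_r\colon S_\alpha\to S'_\alpha$, and
$\Phi_{r'}$ extends $\Phi_r$ if $r'$ extends $r$. Any fewer than
$\kappa$ elements of $S$ lie in some $S_\beta$, and similarly for $S'$.
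So the maps $\Phi_r$ form a back-and-forth system for sets of size less
than $\kappa$. By the usual induction on formulas, $S$ and $S'$ are
$\LL_{\infty\kappa}$-equivalent.

For the orders, let $P_\alpha$ consist of those $(F,\sigma)\in P$ for
which, for every $\nu$, either $\sigma(\nu)\in S_\alpha$ or
$\sigma(\nu)=h_\nu(F)$. These sets form an increasing chain with union
$P$. Define $P'_\alpha$ likewise. For $r\in R_\alpha$, put
$\Psi_r(F,\sigma)=(F,\sigma')$, where $\sigma'(\nu)$ is
$\Phi_r(\sigma(\nu))$ in the first case and $h'_\nu(F)$ in the second.
In both cases, $\sigma'(\nu)=\Phi_{r'}(\sigma(\nu))$ for all
sufficiently high extensions $r'$ of $r$. So $\Psi_r$ is well defined,
and it is an order isomorphism $P_\alpha\to P'_\alpha$. These maps also
form a back-and-forth system.

(ii) The representable semilattices form a projective class in
$\LL_{\lambda\lambda}$. Indeed, add a lattice $L$ and a map $d$ from
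$L^2$ onto a join-generating subset of the semilattice, and require,
for all $n\ge0$, that
\[
   d(u,v)\le\bigvee_{k<n}d(u_k,v_k)\iff
   (u,v)\in\bigvee_{k<n}\con(u_k,v_k).
\]
The right side is a countable disjunction of first-order formulas. So
it suffices to prove that any two projective classes, one containing
$S$ and the other containing $S'$, have a common member.

Expand $S$ and $S'$ to models $\mathfrak A$ and $\mathfrak A'$ of the
two defining sentences. Add Skolem functions for their subformulas.
There are at most $\lambda$ of these, each of arity less than
$\lambda$, so a set of size at most $2^\lambda$ has a Skolem hull of
size at most $2^\lambda<\kappa$. By recursion on $\xi<\lambda$, choose
increasing Skolem-closed subsets $\mathfrak A_\xi$ and
$\mathfrak A'_\xi$ of size at most $2^\lambda$, and increasing nodes
$r_\xi\in R$, such that
\begin{itemize}
\item $\Phi_{r_\xi}$ is defined on $S\cap\mathfrak A_\xi$ and maps it
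into $\mathfrak A'_{\xi+1}$;
\item $\Phi_{r_\xi}^{-1}$ is defined on $S'\cap\mathfrak A'_\xi$ and
maps it into $\mathfrak A_{\xi+1}$.
\end{itemize}
At limit stages, the union of the earlier nodes is a node, so the
recursion continues. Since $\lambda$ is regular,
$\bigcup_\xi\mathfrak A_\xi$ and $\bigcup_\xi\mathfrak A'_\xi$ are
Skolem-closed. So they are models of the two sentences, and
$\bigcup_\xi\Phi_{r_\xi}$ restricts to an isomorphism between their
semilattice parts. This is the common member.

For the orders, require that $d$ be onto, take only $n=1$, and use
$\Psi_r$ in place of $\Phi_r$.\qed

\section{Proof: Theorem 3}

Let $T$ be a normal Suslin tree. By Lemma~\ref{L:S}, $S=S(T)$ has
$\aleph_2$ elements. By Theorem~\ref{T:main}, $S$ is not representable,
and $P=P(T)$ is not of the form $\Princ K$. Forcing with $T$ is ccc,
adds no reals, and adds a branch. We show that in the extension, the
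ground model structures $S$ and $P$ have representations.

Work first in the ground model, and let $H$ have basis $\Xi$. For
$t\in T_\alpha$, let $L_t$ be the lattice of Section~\ref{S:L} for the
tree $T_{\le\alpha}$ and its branch through $t$. By Lemma~\ref{L:L} and
\eqref{E:segment}, we have a map $\pi$ of $L_t$ onto $S_\alpha$ that
satisfies \eqref{E:L}. If $t'\in T_\beta$ and $t'|\alpha=t$, extend
each $f\in L_t$ to a member of $L_{t'}$ by
\[
   f(p,j)=u^{[j]}(p,j),\quad\text{where }u=f(\es,j),
\]
for $p\in V_\beta-V_\alpha$ and $j\in J^+$. This gives zero-preserving
lattice embeddings $L_t\to L_{t'}$. They are compatible with
composition, and they commute with $\pi$.

In the extension, let $L$ be the direct limit of the $L_t$ along the
new branch. Membership in a principal congruence is witnessed by
finitely many elements. So \eqref{E:L} remains true in each $L_t$, and
it passes to $L$. The lattice $L$ is sectionally complemented, and
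$\pi$ maps it onto $S$. Hence $\Conc L\cong S$. The embeddings preserve
the sublattices defined by the lines $\langle\xi\rangle$, so the proof
of Lemma~\ref{L:K} applies to this $L$ and gives
$P\cong\Princ K$.\qed

\section{Proof: Theorem 4}

Let $\kappa=\cf\lambda$ and $\mu=\lambda$. From $2^{<\lambda}=\lambda$
we get $\lambda^{<\kappa}=\lambda$. Fix an increasing sequence of
ordinals $\lambda_\alpha$, $\alpha<\kappa$, cofinal in $\lambda$. Let
$A\subseteq2^\lambda$ be analytic. We first assign to each
$x\in2^\lambda$ a tree $T^x$, of height $\kappa$ and size at most
$\lambda$, such that
\begin{enumerate}
\item[(T1)] for each $\alpha$, the tree $T^x_{\le\alpha}$ depends only
on a fixed proper initial segment of $x$;
\item[(T2)] if $x\in A$, then $T^x$ has a branch;
\item[(T3)] if $x\notin A$, then $T^x$ and $\mu$ satisfy the assumption
of Lemma~\ref{L:descent}.
\end{enumerate}

\emph{Cases} (a), (b), \emph{and} (c).
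Let $A$ be the projection of the closed set
$C\subseteq2^\lambda\times\lambda^\kappa$. Form the tree whose level
$\alpha$ is
\[
   \{y|\alpha\mid (x',y)\in C\text{ for some $x'$ with }
   x'|\lambda_\alpha=x|\lambda_\alpha\}.
\]
To make all levels nonempty, add disjoint chains, one of each length
less than $\kappa$. The resulting tree $T^x$ satisfies (T1). Since $C$
is closed, it has a branch exactly if $x\in A$.

If $\lambda$ is singular, then $\mu>\kappa$, and (T3) follows from
Lemma~\ref{L:evasive}. If $\lambda=\kappa$ is regular, we use the
results of C.~Lambie-Hanson 2017 \cite{LH} on narrow systems of
countable width. For trees they read as follows.
\begin{quote}
Let $\kappa\ge\aleph_2$ be regular, and assume that $\kappa$ is weakly
compact or that the Proper Forcing Axiom holds. Let $T$ be a tree of
height $\kappa$, let $E'\subseteq\kappa$ be unbounded, and let
$F_\alpha\subseteq T_\alpha$ be countable for $\alpha\in E'$. If
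$F_\alpha$ meets $F_\beta|\alpha$ for all $\alpha<\beta$ in $E'$, then
$T$ has a branch.
\end{quote}
So a tree with no branch is $\aleph_1$-evasive, as witnessed by the
stationary set $W$ of all ordinals below $\kappa$ of uncountable
cofinality. This gives (T3).

\emph{Case} (d).
By case (a), we can assume that $\lambda=\kappa$ is regular. We use
G.~Fernandes, M.~Moreno, and A.~Rinot 2020
\cite[Section~2 and Theorem~C]{FMR}:
\begin{quote}
Assume $V=L$. For every analytic quasi-order $\preceq$ on
$\kappa^\kappa$ and every stationary $W\subseteq\kappa$, there is a map
$f$ from $\kappa^\kappa$ to the subsets of $\kappa$ such that
$f(x)\cap\alpha$ depends only on $x|\alpha$, and $x\preceq y$ exactly
if $(f(x)-f(y))\cap W$ is nonstationary.
\end{quote}
Take $W$ as above, and fix $y_0\in\kappa^\kappa-2^\kappa$. Let
$x\preceq y$ mean that $x=y$, or that $x\in A$ and $y=y_0$. For
$x\in2^\kappa$, put $E^x=(f(x)-f(y_0))\cap W$. Then $x\in A$ exactly if
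$E^x$ is nonstationary.

We use a variant of the usual tree of attempts to find a club disjoint
from $E^x$. Let $T^x_\alpha$ be the set of maps
$t\colon\alpha\to\kappa$ such that for every $\beta\in E^x$ with
$\beta\le\alpha$, there is $\xi<\beta$ with $t(\xi)\ge\beta$. This
level contains the constant map $\alpha$, and (T1) holds. If a club is
disjoint from $E^x$, then the map that sends $\xi$ to the next element
of the club gives a branch. This is (T2).

For (T3), let $E'\subseteq E^x$ be stationary, and let
$F_\alpha\subseteq T^x_\alpha$ be countable for $\alpha\in E'$. As
$\cf\alpha>\omega$, there is $\gamma_\alpha<\alpha$ such that each
$t\in F_\alpha$ takes a value at least $\alpha$ at an argument below
$\gamma_\alpha$. By Fodor's lemma, $\gamma_\alpha$ is constant on an
unbounded subset of $E'$. Choose $\alpha<\beta$ in this subset, with
$\beta$ greater than all values of all members of $F_\alpha$. Every
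member of $F_\beta|\alpha$ takes a value at least $\beta$, so it is not
in $F_\alpha$. Thus $T^x$ is $\aleph_1$-evasive whenever $E^x$ is
stationary.

\emph{The continuous map.}
By (T2), (T3), and Lemmas \ref{L:L}, \ref{L:descent},
and~\ref{L:distance}, the semilattice $S^x=S(T^x,\lambda)$ is
representable exactly if $x\in A$. It remains to copy $S^x$ onto
$\lambda$ continuously.

Each difference $S^x_\alpha-\bigcup_{\beta<\alpha}S^x_\beta$ has
exactly $\lambda$ elements. Indeed, $|S^x|=\lambda$, and the difference
contains the characteristic functions of the sets
$V_\alpha\times\{j\}$, $j\in J$. Partition $\lambda$ into sets
$Q_\alpha$, $\alpha<\kappa$, of size $\lambda$, with $Q_\alpha$
disjoint from $\lambda_\alpha$ for $\alpha>0$. By \eqref{E:segment}, we
can choose a bijection of $Q_\alpha$ onto the $\alpha$th difference
that depends only on $T^x_{\le\alpha}$. Together, these bijections
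transfer the order of $S^x$ to $\lambda$.

Every $\gamma<\lambda$ is included in
$\bigcup_{\beta\le\alpha}Q_\beta$ for some $\alpha<\kappa$. So the
transferred order on $\gamma$ depends only on $T^x_{\le\alpha}$, and by
(T1) only on a proper initial segment of $x$. Hence the map that sends
$x$ to this order is continuous, and the inverse image of
$\Rep_\lambda$ is $A$.\qed

\end{document}
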